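# The Jin–Maz'ya–Van Schaftingen counterexamples from the equality of mixed derivatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jin, Maz'ya and Van Schaftingen showed that, for continuous elliptic $A$, a $W^{1,1}$ solution of $\operatorname{div}(A\nabla u)=0$ need not lie in $W^{1,p}_{\rm loc}$ for any $p>1$, and that a finite-energy solution need not be Lipschitz. We give a simpler proof of all their statements, in every dimension $n\ge2$. We choose the coefficients so that the equation becomes the distributional identity $\partial_1\operatorname{div}V=\operatorname{div}\partial_1V$. There is then no radial differential equation to derive and no boundary term to estimate at the singularity.

## 1. The theorem and what is new

Let $B$ be the open unit ball of $\mathbb R^n$, and let $B_\rho=\rho B$. A matrix field $A$ is *elliptic* if it is symmetric and $cI\le A\le CI$ for some constants $0<c\le C$. Multiplying $A$ by a constant, one can always arrange $c=1$. A *solution* is a function $u\in W^{1,1}_{\rm loc}(B)$ such that
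$$
\operatorname{div}(A\nabla u)=0\quad\text{in }\mathcal D'(B). \tag{1}
$$
By mollifying the test function, this is equivalent to $\int_B A\nabla u\cdot\nabla\varphi=0$ for all $\varphi\in C^1_c(B)$.

Serrin [9] constructed solutions outside $W^{1,2}_{\rm loc}$ with discontinuous $A$. Brezis [1, 2] proved that there are none if $A$ is Dini continuous, and Dong and Kim [4] weakened this hypothesis to Dini mean oscillation. For merely continuous $A$, Brezis proved that a solution in $W^{1,p}_{\rm loc}$ with $p>1$ lies in $W^{1,q}_{\rm loc}$ for every $q<\infty$. He asked about the endpoints $p=1$ and $q=\infty$. Both fail.

**Theorem** (Jin, Maz'ya and Van Schaftingen [6]). *Let $n\ge2$. For each of the following statements there are an elliptic $A\in C(\overline B;\mathbb R^{n\times n})$ and a solution $u\in W^{1,1}(B)$ of (1) for which it holds.*

- **(a)** *$\nabla u\in L\log L(B)$, but $u\notin W^{1,p}_{\rm loc}(B)$ for every $p>1$.*
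- **(b)** *$u\in W^{1,1}_0(B)$ and $u\ne0$.*
- **(c)** *$u\in W^{1,p}(B)$ for every $p<\infty$ and $\nabla u\in \mathrm{BMO}(B)$, but $u\notin W^{1,\infty}_{\rm loc}(B)$.*
- **(d)** *$u\in W^{1,p}(B)$ for every $p<\infty$, but $\nabla u\notin\mathrm{BMO}_{\rm loc}(B)$.*

Part (a) contains Propositions 1.2 and 1.4 of the arXiv version of [6]. Parts (b), (c) and (d) are Propositions 1.3, 1.5 and 1.6. In Proposition 1.5, "$Du\in W^{1,p}_{\rm loc}$" is a misprint for "$u\in W^{1,p}_{\rm loc}$", since for $p>n$ it would make $Du$ locally bounded. The restriction $n\ge2$ is necessary: for $n=1$, equation (1) says that $Au'$ is constant.

**Previous proofs.** The simplest proof of the full theorem known to me is the original one. It takes Serrin's ansatz
$$
u=x_1v(r),\qquad A=I+\alpha(r)(I-P),\qquad\text{where } r=|x|,\quad P=\frac{x\otimes x}{r^2},
$$
and establishes (1) in two steps.

1. A second-order computation away from the origin gives
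$$\operatorname{div}(A\nabla u)=x_1\Big(v''+\frac{n+1}{r}v'-\frac{n-1}{r^2}\alpha v\Big),$$
and this determines $\alpha$.
2. The equation is extended across the origin by integrating by parts on $B\setminus B_\rho$. In case (a) the absolute flux through $\partial B_\rho$ tends to infinity, so a cancellation is needed. One uses oddness to replace $\varphi$ by $\varphi-\varphi(0)$, estimates the remainder, and lets $\rho\to0$.

As explained in [6], similar examples also follow from asymptotic formulas of Kozlov and Maz'ya. Maz'ya and McOwen [7] obtain more general non-Lipschitz examples by an asymptotic analysis of a radial differential equation. The ansatz $x_1v(r)$ is used again in [5, §7]. In the plane, an example of type (c) also comes from the quasiconformal map $z(1-\log|z|)$ near $0$; see [3, Example 5].

**What is new.** The theorem and the logarithmic profiles $v$ used below are due to [6]. The new point is a different choice of coefficients,
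$$
A=\pm\big((\operatorname{div}V)(DV)^{-1}-I\big),\qquad u=V_1,
$$
where $V$ is a curl-free field. Both steps above are then replaced by the two-line lemma in Section 2. The lemma uses no radial symmetry, oddness or decay estimate, and we never compute $v''$ or differentiate $A$. Part (d) is also obtained without the John–Nirenberg inequality used in [6]. Section 3, which is not needed for the theorem, adds a closed formula for a solution as in (b).

The identity behind the lemma is classical: the Newton tensor $(\Delta\phi)I-D^2\phi$ is divergence free (see Reilly [8]). For $n=2$ our matrix is $\pm(\det DV)(DV)^{-2}$, the usual conductivity associated with a quasiregular map. The formula with the trace is what works in all dimensions.

## 2. Proof

### The equation

**Lemma.** *Let $V\in W^{1,1}(B;\mathbb R^n)$, and suppose that $H=DV$ is symmetric and invertible almost everywhere. Put*
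$$
u=V_1,\qquad M=(\operatorname{tr}H)H^{-1}-I .
$$
*Then $M\nabla u\in L^1(B)$ and $\operatorname{div}(M\nabla u)=0$ in $\mathcal D'(B)$.*

*Proof.* Since $H$ is symmetric, $\nabla u=He_1=\partial_1V$. Hence $M\nabla u=(\operatorname{div}V)e_1-\partial_1V\in L^1$. The divergence of this field is $\partial_1\operatorname{div}V-\operatorname{div}\partial_1V=0$, because distributional derivatives commute. ∎

### The examples

Put $\ell=4-\log r$, so that $\ell\ge4$ for $0<r\le1$. Take $V=v(r)\,x$, so that $u=x_1v(r)$, with $v$ as in the table.

| Part | $v$ | $s:=rv'/v$ | $s$ lies in | $\lim_{r\to0}s$ |
|---|---|---|---|---|
| (a) | $r^{-n}\ell^{-3}$ | $-n+3/\ell$ | $[-n,\,-n+\frac34]$ | $-n$ |
| (c) | $\ell$ | $-1/\ell$ | $[-\frac14,\,0]$ | $0$ |
| (d) | $\ell^2$ | $-2/\ell$ | $[-\frac12,\,0]$ | $0$ |

Recall that $P$ is the orthogonal projection onto $\mathbb Rx$. For $x\neq0$,
$$
H=DV=v\,(I+sP).
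$$
This matrix is symmetric, with eigenvalue $(1+s)v$ on $\mathbb Rx$ and eigenvalue $v$ on $x^\perp$. In all three cases $\frac14\le|1+s|\le n$. So $H$ is invertible, and $\nabla u=He_1$ satisfies
$$
\tfrac14\,v\le|\nabla u|\le n\,v. \tag{2}
$$

Each $v$ is integrable on $B$. In case (a) this is because $\int_0^1\ell^{-3}\,dr/r=\int_4^\infty t^{-3}dt<\infty$. Hence $V$ and $H$ are integrable. Since $n\ge2$, almost every line parallel to a coordinate axis misses the origin, and $V$ is smooth along such a line. By Fubini's theorem, $H$ is therefore the weak derivative of $V$. Thus $V\in W^{1,1}(B;\mathbb R^n)$, and the Lemma applies.

Since $\operatorname{tr}H=(n+s)v$, the symmetric matrix $M$ has the eigenvalues
$$
\frac{n-1}{1+s}\ \text{ on }\mathbb Rx,\qquad n-1+s\ \text{ on }x^\perp .
$$

- In case (a), both are negative and tend to $-1$ as $x\to0$. Set $A=-M$ and $A(0)=I$.
- In cases (c) and (d), both are positive and tend to $n-1$. Set $A=M$ and $A(0)=(n-1)I$.

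In each case $A$ is continuous and positive definite on the compact set $\overline B$, hence elliptic, and $u$ solves (1).

### Their properties

**(a)** Since $v\le r^{-n}$, (2) gives $\log(2+|\nabla u|)\le C\ell$. Using (2) and polar coordinates, we get, for every $1<p<\infty$,
$$
\int_B|\nabla u|\log(2+|\nabla u|)\le C\int_0^1\frac{dr}{r\,\ell^2}<\infty,
\qquad
\int_{B_{1/2}}|\nabla u|^p\ge c\int_0^{1/2}\frac{dr}{r^{1+n(p-1)}\,\ell^{3p}}=\infty .
$$

**(b)** As in [6], take $A$ and $u$ from (a). The function $u$ is smooth near $\partial B$ and equals $x_1/64$ on $\partial B$. The Lax–Milgram theorem gives a solution $w\in W^{1,2}(B)$ with the same boundary values. Then $u-w\in W^{1,1}_0(B)$ is a solution. It is nonzero because $u\notin W^{1,2}(B)$.

**(c)** Every power of $\ell$ is integrable on $B$, so $u\in W^{1,p}(B)$ for all $p<\infty$ by (2). The gradient $\nabla u=\ell e_1-Pe_1$ differs from $-(\log r)e_1$ by a bounded field. It is therefore essentially unbounded near $0$. It lies in BMO by the classical fact that $\log|x|\in\mathrm{BMO}(\mathbb R^n)$ [10, Chapter IV, §1].

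**(d)** Again $u\in W^{1,p}(B)$ for all $p<\infty$ by (2). The derivative $\partial_2u=-2\ell\,x_1x_2/r^2$ is odd in $x_1$, so its mean on $B_\rho$ is zero. Its mean oscillation on $B_\rho$ is thus
$$
\frac1{|B_\rho|}\int_{B_\rho}|\partial_2u|\ \ge\ \frac{2\,\ell(\rho)}{|B|}\int_B\frac{|x_1x_2|}{|x|^2}\,dx ,
$$
which tends to infinity as $\rho\to0$.

This completes the proof of the theorem. ∎

## 3. Complement: nonuniqueness in closed form

The proof of the Lemma still works if a constant is added to $\operatorname{tr}H$, since this only adds a constant vector to the flux. This freedom gives (b) without any existence theorem.

**Proposition.** *For every $n\ge2$, the function*
$$
u(x)=x_1\left(\frac{1}{r^n(3+r-\log r)^3}-\frac1{64}\right)
$$
*belongs to $W^{1,1}_0(B)$ and solves (1) for a symmetric $A\in C(\overline B;\mathbb R^{n\times n})$ with $\frac14I\le A\le4I$.*

*Proof.* For $0<r\le1$ put
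$$
\lambda=3+r-\log r\ge4,\qquad g=r^{-n}\lambda^{-3},\qquad \varepsilon=\frac{3(1-r)}{\lambda}\in\big[0,\tfrac34\big].
$$
Then $g(1)=1/64$ and $rg'=(\varepsilon-n)g$. Let $V=(g-g(1))\,x$, so that $u=V_1$. As in Section 2, $V\in W^{1,1}(B;\mathbb R^n)$, and
$$
H=DV=(g-g(1))I+(\varepsilon-n)gP,\qquad \operatorname{div}V+n\,g(1)=\varepsilon g .
$$
The function $u$ is smooth near $\partial B$ and vanishes on $\partial B$, so $u\in W^{1,1}_0(B)$.

We have $(rg)'=(1-n+\varepsilon)g\le-g/4<0$, and hence $g(1)\le rg$. So for $0<r<1$ the two eigenvalues of $H$ satisfy
$$
g-g(1)\ge(1-r)g>0,\qquad (1-n+\varepsilon)g-g(1)\le-g/4<0 .
$$

Set $A=I-\varepsilon gH^{-1}$. By these bounds, the eigenvalues of $A$ lie in $[1-3/\lambda,\ 1+12/\lambda]\subset[\frac14,4]$. In particular $A\to I$ as $x\to0$, and we put $A(0)=I$. The matrix $A$ also extends continuously to $\partial B$, because $(1-r)/(g-g(1))\to-1/g'(1)=64/n$ as $r\to1$. Finally,
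$$
A\nabla u=AHe_1=\partial_1V-\big(\operatorname{div}V+n\,g(1)\big)e_1,
$$
and this field is divergence free in $\mathcal D'(B)$. ∎

## References

1. A. Ancona, *Elliptic operators, conormal derivatives and positive parts of functions* (with an appendix by H. Brezis), J. Funct. Anal. 257 (2009), 2124–2158.
2. H. Brezis, *On a conjecture of J. Serrin*, Rend. Lincei Mat. Appl. 19 (2008), 335–338.
3. A. Clop, D. Faraco, J. Mateu, J. Orobitg and X. Zhong, *Beltrami equations with coefficient in the Sobolev space $W^{1,p}$*, arXiv:math/0703680.
4. H. Dong and S. Kim, *On $C^1$, $C^2$, and weak type-$(1,1)$ estimates for linear elliptic operators*, arXiv:1607.04361.
5. R. Giova, A. G. Grimaldi and S. Russo, *Almost Lipschitz regularity for solutions of elliptic equations with discontinuous coefficients*, arXiv:2606.26642.
6. T. Jin, V. Maz'ya and J. Van Schaftingen, *Pathological solutions to elliptic problems in divergence form with continuous coefficients*, C. R. Math. Acad. Sci. Paris 347 (2009), 773–778; arXiv:0904.1674.
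7. V. Maz'ya and R. McOwen, *Gilbarg–Serrin equation and Lipschitz regularity*, arXiv:2108.05764.
8. R. C. Reilly, *On the Hessian of a function and the curvatures of its graph*, Michigan Math. J. 20 (1973), 373–383.
9. J. Serrin, *Pathological solutions of elliptic differential equations*, Ann. Scuola Norm. Sup. Pisa (3) 18 (1964), 385–387.
10. E. M. Stein, *Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals*, Princeton University Press, 1993.
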